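# Sampling hypoelliptic bridges without growth conditions: global existence, ergodicity and polynomial mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Stuart and Voss constructed a fourth-order SPDE that preserves the bridge law of a Langevin equation with inertia, provided the force grows sublinearly and has bounded derivatives. We remove these restrictions. One moment condition on the bridge implies that the SPDE is globally well posed and converges to the bridge in total variation from every initial condition. The condition holds for every force of linear growth and every potential that is bounded below. For the double-well potential, the distance to equilibrium lies between two negative powers of time. In particular, there is no spectral gap.

## 1. Introduction

### 1.1 Setting

Fix $m,T>0$ and $x_\pm\in\mathbb R^d$. Throughout, $f\in C^2(\mathbb R^d,\mathbb R^d)$ and $D^2f$ is **locally** Lipschitz. Consider
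$$m\ddot x=f(x)-\dot x+\dot w,\qquad x(0)=x_-,\qquad \dot x(0)\sim N(0,I/2m),\tag{1}$$
where $w$ is a Brownian motion independent of $\dot x(0)$. Let $Q$ be the law of $x$ on $C^1([0,T],\mathbb R^d)$, restricted to the event of no explosion up to time $T$. Let $Q_0$ be the Gaussian law obtained for $f=0$. Girsanov's theorem, localised to $\{\|x\|_\infty<R\}$, and integration by parts give $Q=e^UQ_0$, where
$$U(x)=mf(x(T))\cdot\dot x(T)-mf(x_-)\cdot\dot x(0)+\Psi(x),$$
$$\Psi(x)=\int_0^T\Big(-m\,\dot x\cdot Df(x)\dot x+f(x)\cdot\dot x-\tfrac12|f(x)|^2\Big)dt .$$
Let $p_0$ be the density of $x(T)$ under $Q_0$, and let $Q_0^y$ be the Gaussian bridge to $y$. Then $Q=\int\rho^y\,dy$ with $\rho^y=p_0(y)e^UQ_0^y$. The *bridge* $\mu$ is $\rho^{x_+}$ normalised to have mass one, as in [HSV11, Lemma 20].

The sampling equation of [HSV11], in an algorithmic time $\tau$, is
$$dx=\mathcal L(x-\bar x)\,d\tau+\mathcal N(x)\,d\tau+\sqrt2\,dW .\tag{2}$$
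Here $W$ is a cylindrical Wiener process on $L^2([0,T],\mathbb R^d)$, and $\mathcal L=-m^2\partial_t^4+\partial_t^2$ has boundary conditions
$$h(0)=h(T)=0,\qquad m\ddot h(0)=\dot h(0),\qquad m\ddot h(T)=-\dot h(T).$$
The path $\bar x$ solves $(-m^2\partial_t^4+\partial_t^2)\bar x=0$ with endpoints $x_\pm$ and the same derivative conditions. The drift is
$$\begin{aligned}\mathcal N_k(x)={}&-f_i\partial_kf_i+m\dot x_i\dot x_j\partial^2_{ij}f_k-\dot x_i(\partial_if_k-\partial_kf_i)\\&+m\ddot x_i(\partial_if_k+\partial_kf_i)+m\big(f_k(x_-)\delta_0'-f_k(x_+)\delta_T'\big).\end{aligned}$$

### 1.2 Previous results

To my knowledge, the best previous global result for (2) is [HSV11, Theorem 4]. It assumes that $Df$ and $D^2f$ are bounded and globally Lipschitz, and that $|f(x)|\le|x|^\beta+c$ with $\beta<1$. It gives a unique global solution from $L^2$ data, with finite second moment and values in $H^1$ at positive times, and shows that $\mu$ is invariant. Uniqueness of the invariant measure and convergence to it are not proved. Even the addition of a linear force is left as an expectation [HSV11, Remark 5].

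Hairer [H12] treats periodic equations of this type without growth conditions, but only up to a possible explosion time. Ergodicity is known for the second-order SPDE associated with elliptic gradient diffusions [HSV07]. Wang's non-explosion criteria for SPDEs [W17] require an exponentially integrable drift with values in the space of the noise. They do not cover $\mathcal N$, which is distribution-valued.

### 1.3 New results

Put $\mathcal X=\bar x+H_0^1$. For the solution of (2) started at $x_0$, put
$$\mathsf d(\tau,x_0)=\sup_B|\mathbb P(x(\tau)\in B)-\mu(B)|.$$
The bridge is defined exactly when $\rho^{x_+}$ has finite mass. We ask for one moment in addition:

> **(M)** $\int(1+\|\dot x\|_{L^2}^p)\,d\rho^{x_+}<\infty$ for some $p>2$.

**Theorem 1.** Assume (M).

- (a) For every $x_0\in\mathcal X$, equation (2) has a unique global mild solution with continuous paths in $\mathcal X$.
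- (b) The process is strong Feller and $\mu$-reversible, and $\mathsf d(\tau,x_0)\to0$ for every $x_0\in\mathcal X$. Thus $\mu$ is its only invariant probability measure.
- (c) If $D^2f$ is globally Lipschitz, then global existence and $\mathsf d(\tau,x_0)\to0$ hold for every $x_0\in L^2$. Uniqueness holds among solutions in $C([0,\infty),L^2)\cap C((0,\infty),\mathcal X)$ with $\tau^{1/4}\|x(\tau)\|_{H^1}$ bounded near $0$.

The next condition is easy to check and places no bound on derivatives of $f$:

> **(H)** $f=-\nabla V+g$, where $V\in C^1$, $V\ge0$ and $|g|^2\le C(1+V)$.

It covers every potential that is bounded below. It also covers every force of at most linear growth, gradient or not (take $V=|x|^2$).

**Theorem 2.** If $\int\|\dot x\|_\infty^q\,dQ<\infty$ for some $q>3d+2$, then (M) holds for every $x_+$. This is the case under (H). Under (H) there is also $c>0$ such that
$$\sup_{\tau\ge0}\mathbb E\exp\big(c\|x(\tau)\|_{H^1}^2\big)<\infty\qquad\text{for every }x_0\in\mathcal X.$$

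**Theorem 3.** Suppose that either

- (i) $Df$ is bounded, or
- (ii) $f=-\nabla V_4+g$, where $V_4$ is a homogeneous quartic polynomial, positive away from $0$, and $D^2g$ is bounded.

Then there is $\kappa>0$ such that, for every $x_0\in\mathcal X$, $\mathsf d(\tau,x_0)\le\tau^{-\kappa}$ for all large $\tau$.

**Theorem 4.** Let $d=1$ and $f=-V'$, where $V$ is a polynomial of even degree $k\ge4$ with positive leading coefficient. Then there is $K<\infty$ such that, for every $x_0\in\mathcal X$, $\mathsf d(\tau,x_0)\ge\tau^{-K}$ for all large $\tau$. The process has no spectral gap in $L^2(\mu)$.

For the double well $f(x)=x-x^3$, and for all $m,T,x_\pm$ and $x_0\in\mathcal X$, we therefore have
$$\tau^{-K}\le\mathsf d(\tau,x_0)\le\tau^{-\kappa}\qquad\text{for all large }\tau .$$
We do not identify the optimal exponents.

Every force allowed in [HSV11] satisfies the hypotheses of Theorems 1, 2 and 3(i). The only conclusion of that paper's main theorem that we do not extend is the second-moment bound for initial data in $L^2\setminus\mathcal X$.

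**Methods.** Using an invariant measure in place of an energy estimate goes back to Bourgain [Bou94]. We combine it with the forward–backward martingale decomposition of Lyons and Zheng [LZ88], which Takeda [T89] used to prove non-explosion. We pass from almost every to every initial condition by Wang's Harnack inequality [W97]; compare [W17, HM18]. Theorem 3 uses weak Poincaré inequalities [RW01] and an energy-barrier argument in the spirit of [HKS89].

Theorem 4 comes from a bottleneck: a path that oscillates many times can lose an oscillation only by having low energy at some moment. Eberle [E02] proved absence of a spectral gap on certain Riemannian loop spaces by a related bottleneck argument.

## 2. The gradient form of the equation

The operator $A=-\mathcal L$ is the positive self-adjoint operator associated with the form
$$\begin{aligned}\mathfrak a(h,h)&=2m|\dot h(0)|^2+\int_0^T|m\ddot h+\dot h|^2\\&=m|\dot h(0)|^2+m|\dot h(T)|^2+\int_0^T(m^2|\ddot h|^2+|\dot h|^2)\end{aligned}$$
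on $H^2\cap H_0^1$. Let $(\lambda_j,e_j)$ be its eigenpairs and $\Pi_n$ the projection onto the first $n$ eigenfunctions. The min–max principle gives $\lambda_j\asymp j^4$.

Let $\mathcal H_s$ be the space with norm $\|u\|_s=\|A^{s/4}u\|_{L^2}$. Since $\mathcal H_2$ is the domain of the Dirichlet Laplacian, interpolation gives $E:=\mathcal H_1=H_0^1$, and $\|u\|_\infty\le C\|u\|_s$ for $s>1/2$. We also use
$$\|u\|_\infty^2\le C\|u\|_0\|u\|_1,\qquad\|e^{-\tau A}u\|_{s'}\le C\tau^{-(s'-s)/4}\|u\|_s\quad(s'\ge s).$$

The Cameron–Martin space of $Q_0$ is $\{h\in H^2:h(0)=0\}$, with inner product $\mathfrak a$. Hence $Q_0^{x_+}=N(\bar x,A^{-1})$. Put
$$\ell(h)=mf(x_+)\cdot\dot h(T)-mf(x_-)\cdot\dot h(0),\qquad x^*=\bar x+A^{-1}\ell\in H^2.$$
From now on we identify $x\in\mathcal X$ with $u=x-x^*\in E$. With $\gamma=N(0,A^{-1})$ and $\Phi(u)=\Psi(x^*+u)$, we have $\mu\propto e^\Phi\gamma$.

The derivative $F=D\Phi$ is given by
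$$\begin{aligned}\langle F(u),h\rangle=\int_0^T\Big(&-m\dot h\cdot(Df+Df^{\top})\dot x-m\dot x\cdot D^2f[\dot x,h]\\&+\dot x\cdot Df\,h+f\cdot\dot h-f\cdot Df\,h\Big)dt.\end{aligned}\tag{3}$$
Thus $F:E\to\mathcal H_{-1}$ is Lipschitz on bounded sets, and
$$\|F(u)\|_{-1}\le C_R(1+\|u\|_1^2)\qquad\text{if }\|u\|_\infty\le R.\tag{4}$$
Integration by parts in (3) shows that $\mathcal N=\ell+F$. So the mild form of (2), for $X_\tau=x(\tau)-x^*$, is
$$X_\tau=e^{-\tau A}u+\int_0^\tau e^{-(\tau-\sigma)A}F(X_\sigma)\,d\sigma+Z_\tau,\tag{5}$$
where $Z_\tau=\sqrt2\int_0^\tau e^{-(\tau-\sigma)A}dW_\sigma$. For $s<3/2$, the process $Z$ is continuous in $\mathcal H_s$ and $\gamma(\mathcal H_s)=1$ [DZ92].

We use the following standard Gaussian facts; see [Bog98].

- **(G1)** If $B$ is symmetric and $h\in\mathcal H_2$, then $\gamma(h+B)\ge e^{-\|h\|_2^2/2}\gamma(B)$.
- **(G2)** If $B\subset E$ is open and convex, then $\gamma(B)\le\exp(-\frac12\inf_{B\cap\mathcal H_2}\|h\|_2^2)$.
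- **(G3)** (Borell's inequality.) If $\gamma(B)=\mathbb P(N(0,1)\le a)$, then $\gamma(B+\{\|h\|_2\le b\})\ge\mathbb P(N(0,1)\le a+b)$.

We also need crude small-ball bounds. For $0<r\le1$,
$$\gamma(\|u\|_0<r)\ge e^{-C/r},\qquad\gamma(\|u\|_1<r)\ge e^{-C/r^3}.\tag{6}$$
To see this, let $i\in\{0,1\}$ and $n=\lceil Cr^{-2/(3-2i)}\rceil$. By Markov's inequality, $\|(1-\Pi_n)u\|_i<r/2$ with probability at least $1/2$. Independently, the first $n$ standardised coordinates are all at most $cr$ in modulus with probability at least $(c'r)^n$, and then $\|\Pi_nu\|_i<r/2$.

## 3. Conditioning costs a polynomial factor

Fix a smooth $h:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[\min(1,T/2),\infty)$. Put $h_R(t)=h(R(T-t))$.

**Lemma 5.** Let $R$ be large and let $B\subset\{x(T)=x_+,\ \|\dot x\|_\infty\le R\}$ be a Borel set. Put
$$B^\sharp=\{x+zh_R:x\in B,\ z\in\mathbb R^d,\ |z|\le R^{-3}\}.$$
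Then
$$C^{-1}R^{3d}Q(B^\sharp)\le\rho^{x_+}(B)\le CR^{3d}Q(B^\sharp).$$
The perturbation $zh_R$ has $C^1$ norm at most $1$. It is supported where both $x$ and $x+zh_R$ are within distance $2$ of $x_+$.

*Proof.* The function $\xi=zh_R$ is supported in $[T-1/R,T]$, where $|x-x_+|\le1$. It satisfies $|\xi^{(j)}|\le CR^{j-3}$ for $j\le3$. This proves the last two assertions.

The Cameron–Martin formula for $Q_0$, disintegrated over the endpoint, gives
$$\rho^{x_++z}(B+\xi)=\int_B\exp\Big(U(x+\xi)-U(x)-\int_0^T\dot x\cdot(\dot\xi-m^2\xi^{(3)})-\tfrac12\mathfrak a(\xi,\xi)\Big)d\rho^{x_+}.$$
This holds for every endpoint because $y\mapsto p_0(y)Q_0^y$ is weakly continuous.

The difference $U(x+\xi)-U(x)$ involves $f$ only on the ball of radius $2$ about $x_+$. The bounds on $\xi$ and $\dot x$ therefore show that the exponent is bounded uniformly in $R$, $z$ and $x\in B$. Integrate over $z$. ∎

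Apply the lemma to the shells $\{n-1\le\|\dot x\|_\infty<n\}$. Since $U$ is bounded on each set $\{\|\dot x\|_\infty\le R\}$, we obtain
$$\int(1+\|\dot x\|_\infty)^p\,d\rho^{x_+}\le C+C\int(1+\|\dot x\|_\infty)^{p+3d}\,dQ .$$
This proves the first assertion of Theorem 2.

Now assume (H). For a solution of (1), put
$$v=\dot x,\qquad Y=\big(1+V(x)+\tfrac m2|v|^2\big)^{1/2},\qquad q=\frac{|v|^2}{4Y^2}\le\frac1{2m}.$$
Itô's formula gives
$$dY=\Big(\frac{v\cdot g(x)}{2Y}-2qY+O(1)\Big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle=q\,dt,\tag{7}$$
where $\mathcal M$ is a martingale started at $0$. The drift is at most $CY$ in modulus. Hence $\sup Y\le C(Y(0)+\sup|\mathcal M|)$, so (1) does not explode and $Q(\sup Y>R)\le Ce^{-cR^2}$.

Thus (M) holds. Lemma 5, summed over shells, also gives
$$\mu(\|\dot x\|_\infty>R)+\mu(\|u\|_1>R)\le Ce^{-cR^2}.\tag{8}$$
The remaining assertion of Theorem 2 is proved in Section 4.5.

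## 4. Global existence and ergodicity

Assume (M) throughout this section.

### 4.1 Truncation

Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $M\ge1$ put
$$\Phi_M(u)=\chi(\|u\|_1^2/M^2)\Phi(u),\qquad F_M=D\Phi_M,\qquad\mu_M\propto e^{\Phi_M}\gamma.$$
Since $e^{\Phi_M}\le1+e^\Phi$, condition (M) implies
$$\mu_M\to\mu\text{ in total variation},\qquad\sup_M\int\|u\|_1^p\,d\mu_M<\infty.\tag{9}$$

The map $F_M:E\to\mathcal H_{-1}$ is bounded and Lipschitz, say with constant $L_M$. By Picard iteration, (5) with $F_M$ in place of $F$ has a unique global solution $X^M$ in $E$, depending continuously on $u$. Let $P^M_\tau$ be its semigroup.

These solutions are consistent up to the times $\zeta_M=\inf\{\tau:\|X^M_\tau\|_1\ge M\}$. They define the unique maximal solution $X$ of (5), with lifetime $\zeta=\lim_M\zeta_M$.

The Galerkin system
$$dX^{M,n}=(-AX^{M,n}+\Pi_nF_M(X^{M,n}))\,d\tau+\sqrt2\,\Pi_ndW,\qquad X_0^{M,n}=\Pi_nu,$$
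is a finite-dimensional gradient diffusion. It is reversible for $\mu_{M,n}\propto e^{\Phi_M}(\gamma\circ\Pi_n^{-1})$.

As $n\to\infty$, it converges almost surely to $X^M$ in $E$, locally uniformly in time. Indeed, $(1-\Pi_n)(e^{-\tau A}u+Z_\tau)\to0$ in $E$ and $(1-\Pi_n)F_M(X^M_\tau)\to0$ in $\mathcal H_{-1}$, both locally uniformly. One concludes by Gronwall's lemma with kernel $(\tau-\sigma)^{-1/2}$. Bounded convergence then shows that $X^M$ is $\mu_M$-reversible.

The Galerkin drifts are one-sided Lipschitz in $L^2$, uniformly in $n$, because
$$-\|h\|_2^2+L_M\|h\|_1^2\le-\|h\|_2^2+L_M\|h\|_0\|h\|_2\le\tfrac14L_M^2\|h\|_0^2.$$
For such diffusions, Wang's dimension-free Harnack inequality [W97] gives the following bound, with a constant depending only on $r$ and the one-sided Lipschitz constant. For $r>1$ and bounded $\varphi\ge0$,
$$(P_\tau^M\varphi(u))^r\le P_\tau^M(\varphi^r)(u')\,\exp\Big(\frac{C_{M,r}\|u-u'\|_0^2}{\tau\wedge1}\Big).\tag{10}$$
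It passes from the Galerkin systems to $P^M_\tau$, first for continuous $\varphi$ and then, by approximation, for measurable $\varphi$.

There are two consequences. First, $P_\tau^M(u,\cdot)\ll\mu_M$ for every $u$ and $\tau>0$. Second, taking $r=2$, the $\chi^2$-divergence of $P_\tau^M(u,\cdot)$ from $P_\tau^M(u',\cdot)$ tends to zero as $u'\to u$. So $u\mapsto P_\tau^M(u,\cdot)$ is continuous in total variation.

### 4.2 Non-explosion from almost every point

Fix $s$ with $1/2<s<p/(p+2)$. This is possible because $p>2$.

**Lemma 6.** For every $\tau_0>0$, $\ \sup_M\mathbb E_{\mu_M}\sup_{\tau\le\tau_0}\|X^M_\tau\|_s<\infty$.

*Proof.* Let $\psi$ be a $C^2$ function of finitely many coordinates, with bounded first and second derivatives. Write $\nabla$ for the $L^2$-gradient and $\mathcal G$ for the generator of $X^M$. For a path $\omega$, put
$$\mathcal M_\tau(\omega)=\psi(\omega_\tau)-\psi(\omega_0)-\int_0^\tau\mathcal G\psi(\omega_\sigma)\,d\sigma.$$
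In stationarity, $\widehat X_\tau=X^M_{\tau_0-\tau}$ has the same law as $X^M$. Hence $\mathcal M(X^M)$ and $\mathcal M(\widehat X)$ are martingales in their own filtrations, each with terminal variance $2\tau_0\int\|\nabla\psi\|_0^2\,d\mu_M$. Moreover,
$$2\big(\psi(X^M_\tau)-\psi(X^M_0)\big)=\mathcal M_\tau(X^M)-\mathcal M_{\tau_0}(\widehat X)+\mathcal M_{\tau_0-\tau}(\widehat X).$$
Doob's inequality gives
$$\mathbb E_{\mu_M}\sup_{\tau\le\tau_0}|\psi(X^M_\tau)-\psi(X^M_0)|^2\le C\tau_0\int\|\nabla\psi\|_0^2\,d\mu_M.\tag{11}$$

Let $\Delta_j$ project onto the $e_i$ with $2^j\le i<2^{j+1}$, and let $a_j=(1+j)^{-2}$. Choose a smooth $\eta$ with $\eta=0$ on $[0,1]$, $0\le\eta'\le1$, and $\eta'=1$ on $[2,\infty)$. Define
$$\psi_n(u)=\sum_{j=0}^na_j\,\eta\big(2^{js}\|\Delta_ju\|_0/a_j\big).$$
Since $z-2\le\eta(z)\le z$ and $s<1$,
$$\psi_n(u)\le C\|u\|_1,\qquad\|u\|_s\le C\big(1+\sup_n\psi_n(u)\big).$$

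The gradients of the summands are mutually orthogonal. The $j$th has norm at most $2^{js}$, and it vanishes unless $\|u\|_1\ge c\,2^{j(1-s)}a_j$. By (9) and Markov's inequality,
$$\int\|\nabla\psi_n\|_0^2\,d\mu_M\le C\sum_{j\ge0}2^{j(2s-p(1-s))}a_j^{-p}<\infty,$$
uniformly in $n$ and $M$. Apply (11) and let $n\to\infty$ by monotone convergence. ∎

Put $s'=2-s\in(1,3/2)$. Then $\|u\|_1^2\le\|u\|_s\|u\|_{s'}$. By (4), $\|F(u)\|_{-1}\le C_R(1+\|u\|_{s'})$ whenever $\|u\|_s\le R$.

Consider the event
$$\|X_0^M\|_{s'}+\sup_{\tau\le\tau_0}\big(\|Z_\tau\|_{s'}+\|X^M_\tau\|_s\big)\le R.$$
By Lemma 6 and (9), its $\mathbb P_{\mu_M}$-probability tends to $1$ as $R\to\infty$, uniformly over integers $M$. On this event, for $\tau\le\tau_0\wedge\zeta_M$,
$$\|X^M_\tau\|_{s'}\le R+C_R\int_0^\tau(\tau-\sigma)^{-(1+s')/4}\big(1+\|X^M_\sigma\|_{s'}\big)d\sigma.$$
The left side is bounded a priori because $F_M$ is bounded, and the kernel is integrable. The singular Gronwall lemma gives a bound that does not depend on $M$. So $\zeta_M>\tau_0$ on this event once $M$ is large.

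By (9),
$$\mathbb P_\mu(\zeta\le\tau_0)\le\limsup_{M\to\infty}\mathbb P_{\mu_M}(\zeta_M\le\tau_0)=0.$$

### 4.3 Proof of Theorem 1(a) and (b)

The set $B=\{u:\mathbb P_u(\zeta<\infty)>0\}$ is $\mu$-null, and hence $\mu_M$-null. For every $u\in E$ and $\varepsilon>0$,
$$\mathbb P_u(X_\varepsilon\in B,\ \varepsilon<\zeta)\le\limsup_MP^M_\varepsilon(u,B)=0.$$
The Markov property gives $\mathbb P_u(\varepsilon<\zeta<\infty)=0$. Since $\zeta>0$, this proves (a).

Let $P_\tau$ be the semigroup of $X$. The total variation distance between $P_\tau(u,\cdot)$ and $P_\tau^M(u,\cdot)$ is at most $\mathbb P_u(\zeta_M\le\tau)$. This probability tends to $0$ as $M\to\infty$. It is upper semicontinuous in $u$, because $X^M$ depends continuously on $u$. By Section 4.1 and (9), $P_\tau$ is therefore $\mu$-symmetric and strong Feller, and $P_\tau(u,\cdot)\ll\mu$ for $\tau>0$.

Suppose $P_1\mathbf 1_B=\mathbf 1_B$ $\mu$-almost everywhere, for some Borel set $B$. Since $\mu$ has full support, the continuous function $P_1\mathbf 1_B$ takes only the values $0$ and $1$. It is therefore constant, and $\mu(B)\in\{0,1\}$. So $\mu$ is ergodic.

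By the spectral theorem, $P_\tau\varphi\to\int\varphi\,d\mu$ in $L^2(\mu)$. By approximation, the same holds in $L^1(\mu)$ for every $\varphi\in L^1(\mu)$. Write $P_1(u,\cdot)=\varphi_u\mu$. By symmetry, $P_{1+\tau}(u,\cdot)=(P_\tau\varphi_u)\mu$, which converges to $\mu$ in total variation. This proves (b). ∎

### 4.4 Proof of Theorem 1(c)

Here $|D^jf(x)|\le C(1+|x|)^{3-j}$ for $j\le2$, and $D^2f$ is Lipschitz. Use the norm
$$\|X\|_*=\sup_{0<\tau\le\tau_1}\big(\|X_\tau\|_0+\tau^{1/4}\|X_\tau\|_1\big),\qquad\tau_1\le1.$$
It satisfies $\|X_\sigma\|_\infty\le C\sigma^{-1/8}\|X\|_*$. In (3), bound the coefficients of $\dot h$ in $L^2$ and those of $h$ in $L^1$. For $\|X\|_*,\|X'\|_*\le R$ this gives
$$\|F(X_\sigma)\|_{-1}\le C_R\sigma^{-5/8},\qquad\|F(X_\sigma)-F(X'_\sigma)\|_{-1}\le C_R\sigma^{-5/8}\|X-X'\|_*.$$
Also,
$$\int_0^\tau\big((\tau-\sigma)^{-1/4}+\tau^{1/4}(\tau-\sigma)^{-1/2}\big)\sigma^{-5/8}\,d\sigma=C\tau^{1/8}.$$
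So for $u\in L^2$ and a sufficiently small random $\tau_1$, the right side of (5) is a contraction on a ball. This gives a unique local solution in the stated class, with values in $E$ at positive times.

By (a) and the Markov property, $\mathbb P(\varepsilon<\zeta<\infty)=0$ for every $\varepsilon>0$. The solution is therefore global. Convergence follows by integrating (b) against the law of $X_1$. ∎

### 4.5 Quantitative smoothing

The next lemma transfers estimates in equilibrium to every initial condition.

**Lemma 7.** Fix $u\in E$ and $r>1$, and put $M=\|u\|_1+3$. Let $L\to\infty$ and $\varepsilon=L^{-2}$. Then $\mathbb P_u(\zeta_M\le\varepsilon)\le e^{-L/3}$ for large $L$. Uniformly over measurable $\varphi:E\to[0,1]$,
$$P_\varepsilon\varphi(u)\le e^{-L/3}+e^{o(L)}\Big(\int_{\|\cdot\|_1\le M}\varphi\,d\mu\Big)^{1/r}.$$

*Proof.* Up to time $\varepsilon$, the drift integral in the equation for $X^M$ has $E$-norm at most $C_M\sqrt\varepsilon\le1$. So $\zeta_M\le\varepsilon$ forces $\sup_{\tau\le\varepsilon}\|Z_\tau\|_1\ge2$.

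The mean of this supremum tends to zero. Each unit linear functional of $Z_\tau\in E$, for $\tau\le\varepsilon$, has variance at most
$$\sup_j\lambda_j^{-1/2}(1-e^{-2\lambda_j\varepsilon})\le\sqrt{2\varepsilon}.$$
Gaussian concentration bounds the probability by $\exp(-1/(2\sqrt{2\varepsilon}))\le e^{-L/3}$.

Put $h=e^{-\varepsilon A}u$. Dominated convergence in the eigenfunction expansion gives
$$\varepsilon^{-1}\|h-u\|_0^2=o(L),\qquad\|h\|_2^2=o(L).$$
Let $B=\{u':\|u'-h\|_0<\varepsilon^{1/3}\}$. On $B$, the exponential factor in (10) at time $\varepsilon$ is $e^{o(L)}$. By (G1) and (6), $\mu_M(B)\ge e^{-o(L)}$.

Apply (10) to $\varphi\mathbf 1_{\|\cdot\|_1\le M}$ and integrate over $u'\in B$ against $\mu_M$. The claim follows because $\mu_M$ is invariant for $P^M_\varepsilon$ and is proportional to $\mu$ on $\{\|\cdot\|_1\le M\}$. ∎

*End of the proof of Theorem 2.* For large $R$, take $L=R^2$ and $r=2$. If $\tau\ge\varepsilon$, apply Lemma 7 to $\varphi=P_{\tau-\varepsilon}\mathbf 1_{\|\cdot\|_1>R}$ and use (8). If $\tau<\varepsilon$, use the bound on $\zeta_M$. We obtain $\sup_\tau\mathbb P_u(\|X_\tau\|_1>R)\le e^{-cR^2}$ for all large $R$, with $c$ independent of $u$. ∎

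Finally, let $\alpha(\tau)=\sup_{0\le\varphi\le1}\operatorname{Var}_\mu(P_\tau\varphi)$. Applying Lemma 7 to $|P_{\tau-\varepsilon}\mathbf 1_B-\mu(B)|$, with $r=2$, gives
$$\mathsf d(\tau,x_0)\le e^{-L/3}+e^{o(L)}\alpha(\tau-1)^{1/4}\qquad(\tau>1),\tag{12}$$
where the $o(L)$ term does not depend on $\tau$.

## 5. Polynomial upper bounds: proof of Theorem 3

Condition (H) holds in both cases. A *test function* is a Lipschitz function of finitely many coordinates with values in $[0,1]$.

**Lemma 8.** Let $B\subset E$ be bounded. Suppose that every test function satisfies
$$\operatorname{Var}_\mu\psi\le a\int_B\|\nabla\psi\|_0^2\,d\mu+b.$$
Then $\alpha(\tau)\le a/\tau+b$.

*Proof.* By $L^2(\mu)$-approximation, it suffices to bound $\operatorname{Var}_\mu(P_\tau\varphi)$ for a test function $\varphi$. Let $P^{M,n}_\tau$ be the Galerkin semigroup. The test functions $\psi_n=(P^{M,n}_\tau\varphi)\circ\Pi_n$ converge pointwise to $P^M_\tau\varphi$. The spectral theorem gives $\int\|\nabla\psi_n\|_0^2\,d\mu_{M,n}\le1/\tau$.

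The densities $e^{\Phi_M\circ\Pi_n}$ are bounded above and below and converge pointwise. So a subsequence of $\nabla\psi_n$ converges weakly in $L^2(\gamma;L^2)$ to some $G$ with $\int\|G\|_0^2\,d\mu_M\le1/\tau$.

By Mazur's lemma, convex combinations of the tails of this subsequence converge strongly. The corresponding combinations of the $\psi_n$ are test functions, so
$$\operatorname{Var}_\mu(P^M_\tau\varphi)\le a\int_B\|G\|_0^2\,d\mu+b.$$
For large $M$, $d\mu/d\mu_M$ is constant on $B$, and this constant tends to $1$. Let $M\to\infty$. ∎

We shall verify the hypothesis of Lemma 8, for every large $R$, with
$$a=e^{CR^2},\qquad b=Ce^{-cR^2}.\tag{13}$$
Taking $R^2=(\log\tau)/(2C)$ then gives polynomial decay of $\alpha$. Taking $L=\log\tau$ in (12) gives Theorem 3.

Let $B$ be an open ball of $E$, and let $c_B$ be the $\gamma$-average of $\psi$ over $B$. By Prékopa's theorem, the finite-dimensional marginals of $\gamma(\cdot\mid B)$ have log-concave densities with respect to those of $\gamma$. By the Brascamp–Lieb inequality [BL76], their Poincaré constants are at most $\lambda_1^{-1}$. Hence
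$$\int_B(\psi-c_B)^2\,d\mu\le\lambda_1^{-1}e^{\operatorname{osc}_B\Phi}\int_B\|\nabla\psi\|_0^2\,d\mu.\tag{14}$$

**Case (i).** On $B=\{\|u\|_1<R\}$ we have $|\Phi|\le CR^2$. So (8) and (14) give (13).

**Case (ii).** A single ball is no longer enough, and we use a chain of small balls. For $h\in\mathcal H_2$ and $x=x^*+h$, define the action
$$\mathcal S(h)=m|\dot x(0)|^2+\tfrac12\int_0^T|m\ddot x+\dot x-f(x)|^2=\tfrac12\|h\|_2^2-\Phi(h)+\text{const}.$$
Let $\mathcal K_R=\{\mathcal S\le R^2\}$.

Take $V=V_4$ in the definition of $Y$. Then $\dot Y\le CY+C|m\ddot x+\dot x-f(x)|$. It follows that on $\mathcal K_R$,
$$\|\dot x\|_\infty+\|x\|_\infty^2\le CR,\qquad\|h\|_2\le CR^{3/2}.\tag{15}$$

Put $r=R^{-1/2}$. For each fixed $C_0$ we have two facts.

- **(O)** On a ball of $E$ of radius at most $C_0r$ that meets $\{\|\dot x\|_\infty+\|x\|_\infty^2\le C_0R\}$, we have $\operatorname{osc}\Phi\le CR^2$. Indeed, (3) gives $\|F\|_{-1}\le CR^{5/2}$ there.
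- **(E)** The set $\{\|h\|_2\le C_0R^{3/2}\}$ can be covered by $e^{CR^2}$ balls of $E$ of radius $r$. This follows from the classical bound $e^{C/\epsilon}$ on the $\epsilon$-covering number of the unit ball of $H^2$ in $H^1$ [BS67].

*Step 1: $\mathcal K_R$ lies in a subset of $\mathcal K_{CR}$ that is connected in $E$.*

Write $x=x_{\rm lin}+z$, where $x_{\rm lin}$ is the affine path from $x_-$ to $x_+$. Since $|f(x)+\nabla V_4(z)|\le C(1+|z|^2)$, every element of $\mathcal K_R$ satisfies
$$\|\dot z\|_\infty+\|z\|_\infty^2+\|m\ddot z+\nabla V_4(z)\|_{L^2}\le CR.\tag{16}$$
Conversely, (16) implies $\mathcal S\le C'R^2$.

For a nondecreasing polynomial $\phi:[0,T]\to[0,T]$ of degree at most two, put $z_\phi=\dot\phi\cdot(z\circ\phi)$. Since $\nabla V_4$ is homogeneous of degree three,
$$m\ddot z_\phi+\nabla V_4(z_\phi)=\dot\phi^3\,\big(m\ddot z+\nabla V_4(z)\big)\circ\phi+3m\dot\phi\ddot\phi\;\dot z\circ\phi.$$
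A change of variables shows that $z_\phi$ satisfies (16), with a constant depending only on bounds for $\dot\phi$ and $\ddot\phi$.

Let $\phi_1(t)=2t-t^2/T$. Move $\phi$ linearly from the identity to $\phi_1$, and then linearly from $\phi_1$ to $0$. Throughout, $\phi(0)=0$, and either $\phi(T)=T$ or $\dot\phi(T)=0$. So $z_\phi$ vanishes at both endpoints. This gives an $H^1$-continuous path from $x$ to $x_{\rm lin}$ inside $\mathcal K_{CR}$.

*Step 2: there is a constant $C_1$ such that*
$$\mu\big(\operatorname{dist}_E(u,\mathcal K_{C_1R})\ge4r\big)\le Ce^{-cR^2}.\tag{17}$$

Let $\Gamma=\{\|\dot x\|_\infty\le R,\ \|x\|_\infty^2\le R\}$. We have $|x|^2\le CY$. So Lemma 5, (8) and the Gaussian tail of $\sup Y$ under $Q$ give $\mu(\Gamma^c)\le Ce^{-cR^2}$. On $\Gamma$ we have $\Phi\le CR^3$.

By (G3) and (6), for fixed $C_0$ and large $R$, the complement of
$$\Sigma=\{\|u\|_1<r\}+\{\|h\|_2\le C_0R^{3/2}\}$$
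has $\gamma$-measure at most $e^{-C_0^2R^3/4}$. Fix $C_0$ so large that $\mu(\Gamma\setminus\Sigma)\le e^{-R^3}$.

By (E), $\Sigma$ is covered by $e^{CR^2}$ open balls of radius $2r$. If such a ball $B$ meets $\Gamma$ but not $\mathcal K_{C_1R}$, then (G2) and (O) give
$$\mu(B)\le C\exp\big(\operatorname{osc}_B\Phi-\inf_{B\cap\mathcal H_2}\mathcal S\big)\le Ce^{(C-C_1^2)R^2}.$$
For large $C_1$, these balls have total mass at most $e^{-R^2}$. This proves (17).

*Step 3: chaining.*

By Step 1, there is a connected set $\mathcal K'$ with $\mathcal K_{C_1R}\subset\mathcal K'\subset\mathcal K_{CR}$. Let $h_1,\dots,h_N$ be a maximal $4r$-separated subset of $\mathcal K'$. By (15) and (E), $N\le e^{CR^2}$.

Join $i$ and $j$ if $\|h_i-h_j\|_1<8r$. This graph is connected, because the open balls $B(h_i,4r)$ cover $\mathcal K'$. Put $B_i=B(h_i,12r)$ and $B=\bigcup_iB_i$. By (17), $\mu(B^c)\le Ce^{-cR^2}$.

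For adjacent $i,j$, the set $B_i\cap B_j$ contains $B(h_i,r)$. By (G1), (O) and (6),
$$\mu(B_i\cap B_j)\ge c\exp\big(-\mathcal S(h_i)-CR^2-CR^{3/2}\big)\ge e^{-C'R^2}.$$

Let $\mathcal E=\int_B\|\nabla\psi\|_0^2\,d\mu$. By (14) and (O), $\int_{B_i}(\psi-c_{B_i})^2d\mu\le e^{CR^2}\mathcal E$. Hence $|c_{B_i}-c_{B_j}|^2\le e^{CR^2}\mathcal E$ for adjacent $i,j$. Since $N\le e^{CR^2}$, the same holds for all $i,j$ with a larger $C$.

Summing over $i$ gives $\int_B(\psi-c_{B_1})^2d\mu\le e^{CR^2}\mathcal E$. This proves (13), and with it Theorem 3. ∎

## 6. The bottleneck: proof of Theorem 4

Add a constant so that $V\ge0$. Then (H) holds with $g=0$. Let $V_0$ be the leading monomial of $V$, and let $\theta=1-2/k\in(0,1)$.

For a path $x$ and large $R$, put $\hat x=R^{-2/k}x$ and $y_R=Y/R$. Let $N_R[a,b]$ be the number of upcrossings of $[a,b]$ by $\hat x$ during $[0,T]$.

The orbits of $m\xi''=-V_0'(\xi)$ with energy $\frac m2\xi'^2+V_0(\xi)=y^2>0$ are periodic. By scaling, the period is $1/(\omega y^\theta)$ for a constant $\omega>0$. Averaging $(m\xi\xi')'=m\xi'^2-kV_0(\xi)$ over a period shows that the mean of $\xi'^2/(4y^2)$ is
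$$\bar q=\frac{k}{2m(k+2)}.$$

For continuous $y\ge0$, define $\Theta(y)=\omega\int_0^Ty^\theta$ and
$$I(y)=2y(0)^2+\frac1{2\bar q}\int_0^T(\dot y+2\bar qy)^2=y(0)^2+y(T)^2+\int_0^T\Big(\frac{\dot y^2}{2\bar q}+2\bar qy^2\Big),$$
with $I=\infty$ outside $H^1$. These will be the rescaled number of oscillations and the cost of the energy profile $y$.

### 6.1 The variational problem

The set $\mathcal C=\{y\ge0:\Theta(y)\ge1\}$ is closed and convex. The functional $I$ is strictly convex and has compact sublevel sets in the uniform norm. So $I$ has a unique minimiser $y_*$ on $\mathcal C$. Put $J=I(y_*)$.

We claim that $\min y_*>0$. Suppose not. For small $\epsilon$, the Cauchy–Schwarz inequality gives
$$I(y_*\vee\epsilon)-I(y_*)\le C\epsilon^2-\frac1{2\bar q}\int_{\{0<y_*<\epsilon\}}\dot y_*^2\le C\epsilon^2-\frac{\epsilon^2}{2\bar q\,|\{0<y_*<\epsilon\}|}.$$
The measure in the denominator tends to zero, so the right side is negative for small $\epsilon$. This contradicts minimality.

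Fix $\delta>0$ with $V_0(4\delta)<\min y_*^2$. By compactness and uniqueness of the minimiser,
$$J':=\inf\{I(y):y\in\mathcal C,\ \min y^2\le V_0(4\delta)\}\in(J,\infty).$$
Define the sets of paths
$$S_R=\{N_R[\delta,4\delta]\ge R^\theta\},$$
$$D_R=\{x\in C^1:\ N_R[2\delta,3\delta]\ge R^\theta,\text{ and }\dot x(t)=0\text{ for some }t\text{ with }\hat x(t)\in[\delta,4\delta]\}.$$

**Proposition 9.** As $R\to\infty$,
$$\mu(D_R)\le e^{-(J'-o(1))R^2},\qquad\mu(S_R)\ge e^{-(J+o(1))R^2}.$$

We prove this in Sections 6.2–6.4.

### 6.2 Averaging

Let $G_R$ be the set of continuous $w$ such that $|w(t)-w(t')|\le R^{1-\theta/4}$ whenever $|t-t'|\le R^{-\theta}$. For Brownian motion,
$$\mathbb P(w\notin G_R)\le CR^\theta\exp(-cR^{2+\theta/2}).\tag{18}$$

**Lemma 10.** Let $\beta\in C[0,T]$. Along a sequence $R\to\infty$, let $x_R$ solve
$$m\,d\dot x=(-V'(x)-\beta(t)\dot x)\,dt+dw_R,\qquad w_R\in G_R,$$
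and suppose that $y_R\to y$ uniformly. Write $q_R=\dot x_R^2/(4Y^2)$. Then:

- (a) $\int_{\{y>0\}}\varphi q_R\to\bar q\int_{\{y>0\}}\varphi$ for every $\varphi\in L^1[0,T]$.
- (b) For $0<a<b$, $\limsup R^{-\theta}N_R[a,b]\le\Theta(y)$. If $\min y^2>V_0(b)$, then $R^{-\theta}N_R[a,b]\to\Theta(y)$.

*Proof.* Put $\hat v=\dot x/R$ and $V_R(\xi)=R^{-2}(1+V(R^{2/k}\xi))$. Then $V_R\to V_0$ in $C^1_{\rm loc}$, and $y_R^2=\frac m2\hat v^2+V_R(\hat x)$. In the fast time $\sigma=R^\theta t$,
$$d\hat x=\hat v\,d\sigma,\qquad m\,d\hat v=-V_R'(\hat x)\,d\sigma-R^{-\theta}\beta\hat v\,d\sigma+R^{-1}dw_R.$$

Fix $\Lambda\ge1$ and divide $[0,T]$ into windows of length $\Lambda R^{-\theta}$. The pair $(\hat x,\hat v)$ is bounded, and the increments of $R^{-1}w_R$ within a window tend to zero.

Fix $t<T$ and consider the window containing $t$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $(\hat x,\hat v)$ converges uniformly on this window, in fast time. The limit is an orbit of $m\xi''=-V_0'(\xi)$ with energy $y(t)^2$.

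If $y(t)>0$, the window average $\tilde q_R(t)$ of $q_R$ therefore satisfies
$$\limsup|\tilde q_R(t)-\bar q|\le C\min\big(1,\ \Lambda^{-1}y(t)^{-\theta}\big).$$
Also $q_R-\tilde q_R\to0$ weak-$*$ in $L^\infty$. Letting $R\to\infty$ and then $\Lambda\to\infty$ proves (a).

The number $n_R(t)$ of upcrossings within the window is at most $C\Lambda$, because $\hat v$ is bounded. It satisfies $\limsup n_R(t)\le\Lambda\omega y(t)^\theta+2$. If $y(t)^2>V_0(b)$, it also satisfies $\liminf n_R(t)\ge\Lambda\omega y(t)^\theta-2$.

At most one upcrossing straddles each window boundary. Thus
$$R^{-\theta}N_R[a,b]=\Lambda^{-1}\int_0^Tn_R(t)\,dt+O(\Lambda^{-1})+o(1).$$
Fatou's lemma, followed by $\Lambda\to\infty$, proves (b). ∎

### 6.3 The upper bound on $\mu(D_R)$

We first work under $Q$. The martingale in (7) is a Brownian motion run with a $(2m)^{-1}$-Lipschitz clock. Hence the $C^{1/4}$ norm of $Y$ has Gaussian tails. So, outside an event of probability $e^{-J'R^2}$, $y_R$ lies in a fixed compact subset of $C[0,T]$.

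Fix $J''<J'$ and a continuous $y\ge0$. By compactness and (18), it suffices to find $\epsilon>0$ such that
$$\Omega_{R,\epsilon}=D_R\cap\{w\in G_R\}\cap\{\|y_R-y\|_\infty<\epsilon\}$$
has probability at most $e^{-J''R^2}$ for large $R$.

If $\Theta(y)<1$, then $\Omega_{R,\epsilon}$ is empty for small $\epsilon$ and large $R$, by Lemma 10(b). It is also empty if $\min y^2>V_0(4\delta)$, because $\min y_R^2\le V_0(4\delta)+o(1)$ on $D_R$. In the remaining case, $I(y)\ge J'$.

Let $q_y=\bar q$ on $\{y>0\}$ and $q_y=1/(2m)$ on $\{y=0\}$. For $\varphi\in C^1[0,T]$ put
$$\Lambda_y(\varphi)=[\varphi y]_0^T-\int\dot\varphi y+2\bar q\int\varphi y-\tfrac12\int\varphi^2q_y.$$
If $\sup_\varphi\Lambda_y(\varphi)<\infty$, then $y\in H^1$ by the Riesz representation theorem. For $y\in H^1$, the supremum equals $\frac12\int(\dot y+2\bar qy)^2/q_y$, and $\dot y=0$ almost everywhere on $\{y=0\}$. So in all cases
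$$I(y)=2y(0)^2+\sup_\varphi\Lambda_y(\varphi).$$
Choose $\varphi$ with $2y(0)^2+\Lambda_y(\varphi)>J''$.

By (7),
$$R^{-1}\int\varphi\,d\mathcal M=[\varphi y_R]_0^T-\int\dot\varphi y_R+2\int\varphi q\,y_R+O(R^{-1}).$$
Lemma 10(a) therefore shows that, uniformly on $\Omega_{R,\epsilon}$,
$$R\int\varphi\,d\mathcal M-\frac{R^2}2\int\varphi^2q\ge R^2\big(\Lambda_y(\varphi)-o(1)\big).$$
Here $o(1)\to0$ as $R\to\infty$ and $\epsilon\to0$.

The exponential of the left side has conditional mean $1$ given $\dot x(0)$. The density of $\dot x(0)$ is proportional to $e^{-mv^2}$, so
$$Q(|y_R(0)-y(0)|<\epsilon)\le e^{-(2y(0)^2-o(1))R^2}.$$
Markov's inequality now gives the required bound. Hence $Q(D_R)\le e^{-(J'-o(1))R^2}$.

Apply Lemma 5 with $R^2$ in place of $R$. The perturbation acts only where both paths lie below the level $\delta R^{2/k}$. It therefore does not affect membership in $D_R$ or $S_R$. With (8),
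$$\mu(D_R)\le Ce^{-cR^4}+CR^6Q(D_R).$$
This proves the first half of Proposition 9.

### 6.4 The lower bound on $\mu(S_R)$

Fix $\epsilon>0$. By approximating a multiple of $y_*$ slightly larger than $y_*$, choose a smooth positive $y$ with
$$\min y^2>V_0(4\delta),\qquad\Theta(y)>1,\qquad I(y)<J+\epsilon.$$
Put $\beta=-\dot y/(2\bar qy)$. For $s\in[1,1+\epsilon]$, let $x^s$ solve
$$m\,dv=(-V'(x)-\beta v)\,dt+dw,\qquad x(0)=x_-,\qquad v(0)=sR\sqrt{2/m}\;y(0),\tag{19}$$
where $v=\dot x$. We consider only noise paths with $w(0)=0$ and $\|w\|_\infty\le1$. All estimates below are uniform in such $w$ and in $s$.

*The energy profile.* Put $\tilde v=v-w/m$ and $\tilde H=1+V(x)+\frac m2\tilde v^2$. Then
$$\frac{d\tilde H}{dt}=\frac{V'(x)w}{m}-\beta v\tilde v=-\beta v^2+O(\tilde H^{1-1/k}).$$
So $\tilde H/R^2$ is uniformly Lipschitz and is bounded above and away from zero. It differs from $y_R^2$ by $o(1)$.

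By Lemma 10(a), any subsequential limit $\tilde y$ of $y_R$ satisfies $(\tilde y^2)'=-4\bar q\beta\tilde y^2$. Hence $\|y_R-sy\|_\infty\to0$. Lemma 10(b) then gives
$$R^{-\theta}N_R[\delta,4\delta]-s^\theta\Theta(y)\to0.\tag{20}$$
For large $R$ it follows that $x^s\in S_R$, that $\|\dot x^s\|_\infty\le CR$, and that $\dot x^s\ne0$ wherever $|\hat x^s|\le4\delta$.

*Hitting the endpoint.* Fix $w$, and suppose that $x^s(T)\ne x_+$ for every $s\in[1,1+\epsilon]$. All crossings of the level $x_+$ are transversal, and $x^s$ depends continuously on $s$ in $C^1$. So the number of upward crossings of $x_+$ in $(0,T)$ does not depend on $s$.

This number differs from $N_R[\delta,4\delta]$ by at most one, since there are no turning points in $\{|\hat x|\le4\delta\}$. That contradicts (20). Hence $x^s(T)=x_+$ for some $s$.

On the range of these paths, $|V''|\le CR^{2\theta}$. Gronwall's lemma gives
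$$|x^s(T)-x^{s'}(T)|\le CRe^{CR^{2\theta}}|s-s'|.$$
Since $\theta<1$, the set of $s$ with $|x^s(T)-x_+|\le R^{-6}$ has Lebesgue measure at least $e^{-o(R^2)}$.

*The cost.* Given $v(0)$, the Girsanov density of the law of (1) with respect to that of (19) is
$$\exp\Big(\int(\beta-1)v\,dw-\tfrac12\int(\beta-1)^2v^2\,dt\Big).$$
In the stochastic integral, write $v=\tilde v+w/m$ and integrate by parts, using $w\,dw=\frac12(d(w^2)-dt)$. Since $|d\tilde v/dt|\le CR^{2-2/k}$, this integral is $o(R^2)$ on $\{\|w\|_\infty\le1\}$.

By Lemma 10(a),
$$\tfrac12\int(\beta-1)^2v^2=\frac{s^2R^2}{2\bar q}\int(\dot y+2\bar qy)^2+o(R^2).$$
The density of the initial velocity contributes $\exp(-2s^2R^2y(0)^2+o(R^2))$.

Integrate over $s$, and then over the event $\{\|w\|_\infty\le1\}$, which has positive probability. We obtain
$$Q\big(S_R,\ \|\dot x\|_\infty\le R^2-1,\ |x(T)-x_+|\le R^{-6}\big)\ge e^{-((1+\epsilon)^2I(y)+o(1))R^2}.$$
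Apply Lemma 5 with $R^2$ in place of $R$ to $B=S_R\cap\{x(T)=x_+,\ \|\dot x\|_\infty\le R^2\}$. The event above is contained in $B^\sharp$. Letting $\epsilon\to0$ completes the proof of Proposition 9. ∎

### 6.5 Conclusion

Start $X$ from $\mu$. For $h>0$, put
$$\Delta=X_h-X_0,\qquad\mathcal B=\int_0^h(-AX_\sigma+F(X_\sigma))\,d\sigma\in\mathcal H_{-3}.$$
Then $\Delta-\mathcal B=\sqrt2W_h$. By reversibility, $-\Delta-\mathcal B$ has the same law. The difference of these two variables is $2\Delta$, and $W_h$ is a Gaussian variable in $\mathcal H_{-1}$. Hence
$$\mathbb P_\mu(\|\Delta\|_{-1}>a)\le Ce^{-ca^2/h}.$$

Interpolation gives $\|\Delta\|_\infty\le C\|\Delta\|_{-1}^{1/4}\|\Delta\|_1^{3/4}$. Take $a=R^{-6}$ and use (8) at level $R^2$. For $h\le R^{-16}$ and large $R$,
$$\mathbb P_\mu\big(\|\Delta\|_\infty>\delta R^{2/k}\big)\le Ce^{-cR^4}.\tag{21}$$

Now let $x\in S_R$, and let $x'\in\mathcal X\cap C^1$ satisfy $\|x-x'\|_\infty\le\delta R^{2/k}$. We claim that $x'\in S_R\cup D_R$.

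Certainly $x'$ has $N_R[2\delta,3\delta]\ge R^\theta$. If $x'\notin D_R$, then $\hat x'$ has no turning point in $[\delta,4\delta]$, and its endpoints lie below $\delta$. Each of its upcrossings of $[2\delta,3\delta]$ therefore extends to an upcrossing of $[\delta,4\delta]$. So $x'\in S_R$, which proves the claim.

Put $\eta=(J'-J)/4$, and define $R$ by $\tau=e^{\eta R^2}$. For $\sigma\le\tau$, divide $[0,\sigma]$ into steps of length at most $R^{-16}$, and consider the first grid time at which the process is outside $S_R$. By reversibility, the claim, (21) and Proposition 9,
$$\begin{aligned}\mathbb P_\mu(X_0\notin S_R,\ X_\sigma\in S_R)&=\mathbb P_\mu(X_0\in S_R,\ X_\sigma\notin S_R)\\&\le(1+\tau R^{16})\big(\mu(D_R)+Ce^{-cR^4}\big)\le e^{-(J+2\eta)R^2}\end{aligned}$$
for large $R$.

Fix $u\in E$. For large $R$, the ball $\{\|\cdot\|_1\le\|u\|_1+3\}$ is disjoint from $S_R$. Apply Lemma 7 with
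$$L=3(J+2\eta)R^2,\qquad\varphi=P_{\tau-\varepsilon}\mathbf 1_{S_R},\qquad1<r<\frac{J+2\eta}{J+\eta}.$$
It gives $P_\tau(u,S_R)\le e^{-(J+\eta)R^2}$ for large $R$. By Proposition 9, $\mu(S_R)\ge2e^{-(J+\eta)R^2}$. Therefore
$$\mathsf d(\tau,x_0)\ge e^{-(J+\eta)R^2}=\tau^{-1-J/\eta}.$$

Finally, a spectral gap would make $\alpha$ decay exponentially. Then (12) with $L=\tau$ would make $\mathsf d(\tau,x_0)$ decay exponentially, which contradicts this bound. ∎
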